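\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}

\title{Universal Parallel Reconfiguration of Pivoting Cubes:\\ The $O(1)$ Musketeers Raise an Army}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a universal parallel reconfiguration algorithm for facet-connected pivoting cubes in every dimension $d\ge3$. With a constant number of helper modules (``musketeers''), any configuration of $n$ modules in a cube of side $D$ can be transformed into any other in $O(D\log(2+n/D))$ rounds. The modules at rest stay connected throughout, and no monkey jumps are used. Since $\Omega(D)$ rounds can be necessary, the bound is within a logarithmic factor of optimal. If the musketeers must start and end as a strip on top of the robot, we obtain $O(n)$ rounds and $O(n^2)$ moves, both worst-case optimal. In particular, this confirms the conjecture of Akitaya et al.\ that constantly many musketeers suffice in three dimensions.
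\end{abstract}

\section{Introduction}

A robot that can take any shape is of little use if every change takes weeks. A million cubic modules fit in a box of side one hundred, and moving them one at a time wastes almost all of their motors. We would like the time to depend on the size of the box. Whether this is possible depends on the moves, on the availability of helpers, and on how much can happen at once.

\paragraph{Allowed moves.}
\emph{Sliding} modules can be reconfigured between any two connected shapes with $O(n^2)$ moves~\cite{DP,Abel,Kost}. \emph{Pivoting} modules rotate about an edge and need extra free space. Some configurations are then rigid, and deciding reconfigurability is PSPACE-hard for squares~\cite{PSPACE}. For cubes, the algorithms that use no helpers exclude certain local patterns~\cite{Sung,FS}.

\paragraph{Helper modules.}
Akitaya et al.~\cite{Musk} showed that five extra modules, the \emph{musketeers}, make pivoting squares universally reconfigurable with $O(n^2)$ monkey moves; see also the seeds of~\cite{MSS}. They asked whether the weaker leapfrog moves suffice, and conjectured that their result extends to three dimensions. The best published result we know for arbitrary three-dimensional shapes uses a linear number of extra modules, in a related model of loose sliding~\cite{NASA}. These algorithms are sequential.

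\paragraph{Parallel motion.}
Sliding squares can be reconfigured in a number of rounds linear in the perimeter of the bounding box~\cite{ParSq}. For sliding cubes, the bound in~\cite{ParCu} is the area of a projection plus the height, which is of order $D^2$ for a fat shape. Neither result needs helpers. Scaled shapes can be reconfigured quickly in a more permissive model~\cite{Swarm}. We know of no parallel algorithm for pivoting that handles arbitrary shapes.

\paragraph{Our results.}
For every $d\ge3$, we show that $O(1)$ musketeers and $O(D\log(2+n/D))$ rounds of leapfrog moves suffice for universal reconfiguration (Theorem~\ref{thm:main}). For a fat three-dimensional shape this is $O(n^{1/3}\log n)$ rounds. As in~\cite{Musk}, we may choose where on the outside of the robot the musketeers sit. Prescribing their position costs $O(n)$ further rounds (Corollary~\ref{cor:strip}). The number of musketeers depends only on $d$, but it is very large.

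The input may be rigid, so the musketeers must first create the parallelism that they use. They recruit $\Theta(D)$ modules at a constant rate. From then on, the number of recruits grows by a constant factor every $O(D)$ rounds. The main obstacle is access: a module in a flat wall cannot pivot, so one cannot tunnel to wherever work is needed. We show that sparse regions can be opened from the side, because a short connected set is nearly straight in most places, and that dense regions can be opened from above at a profit.

Gathering modules into a scaffold and sweeping with it is the strategy of~\cite{ParSq,ParCu}. Our Lemma~\ref{lem:fill} adapts the sweep line of slope $3:5$, and its three cases, from~\cite{NASA}. Section~\ref{sec:model} fixes the model, Section~\ref{sec:local} develops local operations, and Section~\ref{sec:alg} presents the algorithm.

\section{Models and definitions}\label{sec:model}

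\subsection{Pivot moves}

Fix $d\ge3$. \emph{Cells} are points of $\Z^d$, $|v|$ is the maximum norm, and $B(p,r)$ is a ball in this norm. Two cells are \emph{adjacent} if they share a facet, and they \emph{touch} if their distance is at most $1$. We use the same words for coarser grids. Connectivity refers to adjacency unless we say otherwise.

Let $e,e'$ be orthogonal signed coordinate vectors. A module at $p$ has the following moves.
\begin{itemize}
\item A \emph{roll} to $p+e$ needs $p+e$, $p+e'$, $p+e+e'$ empty, and $p-e'$, $p+e-e'$ occupied.
\item A \emph{turn} to $p+e-e'$ needs $p-e'$ occupied, and the destination and $p+e'$, $p+e+e'$, $p+e$, $p+2e$, $p+2e-e'$ empty.
\item A \emph{leap} to $p+e$ needs the same empty cells as a roll. Either $p-e'$ and $p+2e$ are occupied, or $p-e$ and $p+e-e'$ are.
\end{itemize}
This is the leapfrog set of~\cite{Musk}, used in any coordinate plane.

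\subsection{Reconfiguration problem}

In a \emph{round}, some modules at mutual distance at least $10$ make one move each. The resting modules must be connected and must support all the moves. The reverse of a round is a round. We will often connect two configurations by taking both to a common third one.

Moves inside a box are \emph{safe} if the neighbors of each moving module, at its starting cell, are connected to each other inside the box without it. Safe moves in well-separated boxes can share a round, since a path through a moving module can be rerouted in its box.

We fix parameters $L,K_0,K_1,A,K$ in this order, all depending only on $d$. The letter $c$ denotes constants that may depend on the first three, once these are fixed, but never on $A$ or $K$. The notation $O(\cdot)$ and the word ``bounded'' allow dependence on all five.

\subsection{Tools}

\begin{lemma}[Tim\'ar~\cite{Timar}; part (b) is due to Kesten]\label{lem:bdry}
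(a) In a connected, locally finite graph whose cycle space is generated by triangles, let $Y$ be a connected set and $W$ a component of its complement. The vertices of $W$ adjacent to $Y$ induce a connected graph.

(b) Let $Y\subset\Z^d$ be finite and connected under touching. The cells in the infinite component of $\Z^d\setminus Y$ that touch $Y$ form a connected set.
\end{lemma}

\begin{theorem}[Jones~\cite{Jones}, Okikiolu~\cite{Oki}]\label{thm:tst}
Let $\Gamma\subset\mathbb R^d$ be connected. For a dyadic cube $Q$ of side $\ell_Q$, let $r_Q$ be the least radius of a cylinder containing $\Gamma\cap3Q$. Then $\sum_Q r_Q^2/\ell_Q\le c\cdot\mathrm{length}(\Gamma)$.
\end{theorem}

\begin{lemma}\label{lem:steiner}
Any $\nu\ge1$ cells in a cube of side $r$ lie in a connected set of at most $cr\nu^{1-1/d}$ cells, contained in their bounding box and within distance $1$ of their convex hull.
\end{lemma}
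\begin{proof}
Among any $j\ge2$ of the cells, two are at distance at most $crj^{-1/d}$. Join them by a lattice path along their segment, discard one, and repeat.
\end{proof}

\section{Local operations}\label{sec:local}

\subsection{Wires and crews}

A \emph{layout} is a graph drawn with axis-parallel edges of length at least $5$, in which nonincident edges are at distance at least $5$. The main example is the grid $\Lambda$ with nodes $10\Z^d$. A \emph{wire} is a connected set of modules on a layout.

\begin{lemma}\label{lem:wire}
Suppose that no module off the layout is within distance $3$ of the part of a wire being used. By safe moves we can
\begin{enumerate}
\item[(a)] remove a leaf and reattach it elsewhere as a leaf, if the layout is vacant for two steps beyond both positions;
\item[(b)] fill a vacant edge of $\Lambda$ between two nodes of the wire, using such leaves.
\end{enumerate}
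\end{lemma}
\begin{proof}
Put a node at the origin. A \emph{rider} is a module at $te+e'$, next to a module $te$ interior to an edge. It can roll along the edge and turn around it to any side. At $e+e'$ it is next to the edges in both directions $e$ and $e'$, so it can change edges. If there is no perpendicular edge, it rolls past the node. At the tip of a partial edge, a turn makes it the new tip. It starts the edge $e$ by rolling from $e+e'$ to $e$ if the edge $e'$ is present, and by turning from $e'$ otherwise. Reversing these moves removes a leaf. This proves (a).

For (b), extend both ends until only the middle cell is vacant. Make this cell the origin, with the edge along the first axis. We describe the reverse of filling it. Bring riders to $(0,0,-1)$ and $(1,0,-1)$. The module at the origin turns to $(0,1,-1)$ and rolls via $(1,1,-1)$ to $(1,1,0)$, where it leaves as a rider. The module at $(0,0,-1)$ turns to $(1,1,-1)$ and follows it. Then the last rider leaves.
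\end{proof}

Partition space into \emph{rooms}, the translates of $[0,L)^d$ by $L\Z^d$, where $20$ divides $L$. In every room, fix the following subsets of $\Lambda$.
\begin{itemize}
\item The \emph{frame} is a tree. It has $2d$ straight arms from the center to distance $20$ from the boundary, and a path, the \emph{spout}, ending at $(20,\dots,20)$.
\item The \emph{store} extends the frame to a tree containing all nodes in $[30,L-20]^d$. It is filled in a fixed order, one leaf at a time.
\item A \emph{link} joins the facing arms of two adjacent rooms in a straight line.
\item The \emph{rails} are the one-dimensional edges of the rooms, together with a \emph{private path} from each spout to the lowest corner of its room, which zeroes the coordinates one at a time.
\end{itemize}
Since $d\ge3$, the rails meet frames, stores and links only at the tips of spouts.

The \emph{load} of a room is the number of modules in its frame, store and links. With the frame, any set of links, and ten spare modules present, every load in a range $[a_0,b_0]$ is realizable, where $a_0\le cL$ and $b_0\ge L^d/c$. Put
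\[a=10da_0,\qquad \alpha=3^da,\qquad \beta=2\alpha,\qquad b=b_0/2 .\]
Take $L$ large enough that $b/\beta$ exceeds the constant, depending only on $d$, needed in Lemma~\ref{lem:regroup}. A \emph{crew} is a connected set of rooms with loads in $[a,b]$, in which all adjacent pairs are linked.

We keep track of a finite set $\Xi$ of \emph{reserved} cells. A room is \emph{free} if neither it nor any room touching it meets $\Xi$. A \emph{state} is a connected configuration consisting of a \emph{body} $X\subseteq\Xi$, a crew on free rooms, and \emph{ties}. A tie connects to the spout of a crew room, its \emph{root}. It lies on rails and in rooms that are not free, and uses no private path except that of its root. Thus neither the body nor the ties obstruct the work of the crew. Ties will be of two kinds, tethers and anchors.

\begin{lemma}\label{lem:step}
Suppose that two states differ only in their crews, and that the second crew arises by sending each module of the first to the same or an adjacent room. Then the states are $O(1)$ rounds apart.
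\end{lemma}
\begin{proof}
From the first crew, send half of the flow between each ordered pair of rooms, rounded down. From the second, send the other half backwards. Both give the same loads on the union of the two sets of rooms.

In either process, an old room keeps at least $a/2-2d\ge a_0$ modules, no load exceeds $2b$, and each new room receives at least $a_0$ modules from a single neighbor. That neighbor extends an arm and builds the new frame. Then we add the missing links and transfer the remaining modules. By Lemma~\ref{lem:wire}, each operation is safe and of bounded size. We schedule the operations by a periodic coloring of the rooms.
\end{proof}

Call such a change a \emph{step}. Passing up to $\beta$ modules from every room of a path to the next is a single step, however long the path. A crew is \emph{level} if every load is $\beta$, except for one in $[\beta,2\beta)$. In $O(1)$ rounds, a level crew can therefore supply or absorb a bounded number of modules anywhere. It can also occupy a new adjacent free room by giving up a leaf of a spanning tree.

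Consequently, \emph{two level crews of $m$ modules with the same single root are $O(m)$ rounds apart}: repeatedly enlarge the component of their intersection that contains the root.

\subsection{Filling}

A \emph{slope} is a linear form $f=3x+5y+\eta z$ with $0\le\eta\le3$, where $x,y,z$ are three distinct coordinates, each possibly negated. We call the direction of $y$ \emph{up}.

Every vector $u$ is annihilated by some slope. Indeed, choose coordinates with $|u_y|\le|u_x|\le|u_z|$, and signs such that $3u_x$ and $5u_y$ are opposite. Then $|3u_x+5u_y|\le3|u_z|$, so a suitable $\eta$ and sign of $z$ exist.

Put $\rho=12L$, $h=30\rho$ and $K_0=100h$. Let $\Pi$ be a prism given by $y\le4K_0$, with each other coordinate ranging from $-K_0$ to some value in $[K_0,2K_0]$. Its \emph{corner column} maximizes these other coordinates.

\begin{lemma}\label{lem:fill}
Suppose that $B(0,10K_0)$ has no module with $f\ge h-50$, except for a wire descending to the corner column. By safe moves, using modules supplied along the wire, we can fill every cell $v\in\Pi$ with $f(v)\ge h$ or $f(v)-|v|/10\ge-h$, and leave all other cells as they were. The filled set contains $B(0,2\rho)$.
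\end{lemma}
\begin{proof}
Call the top layer of $\Pi$ the \emph{lid}. Suppose that a column has a full neighboring column, its \emph{wall}, and that the column on its opposite side is empty. A module can roll over the lid to the top of the wall, turn into the column, and roll down. So the column can be filled from the bottom or emptied from the top.

First fill $\Pi\cap\{f\ge h\}$. The corner column extends the wire, and the others follow in decreasing lexicographic order. Each has a long enough wall, since $f$ is nondecreasing in every coordinate.

The remaining cells lie in $B(0,20h)$. Fill them in decreasing order of $f(v)-|v|/10$. Let $p$ be the next empty one, and move the origin to $p$. All cells of $\Pi$ with $f(v)>|v|/10$ are already filled; call them \emph{solid}.

We work in the $(x,y)$-plane through $p$. Let $Q(i,j)$ consist of its cells in $\Pi$ with $x\ge i$ and $y\ge j$. To \emph{open} $Q(i,j)$ is to empty its columns from right to left, and to \emph{close} it is to refill them. This is possible when column $i-1$ is full from row $j$ upward. Modules travel between the wire and a wall over lid cells off the plane.

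\emph{Case 1: $(-1,0)$ is occupied.} Open $Q(0,0)$, then close it including $p$.

\emph{Case 2: $(-1,0)$ is empty and $(-2,1)$ is occupied.} Open $Q(-1,1)$, except that when its turn comes, the module at $(0,1)$ leaps to $(1,1)$ and waits. Afterwards it turns into $p$. Close $Q(-1,1)$.

\emph{Case 3: both cells are empty.} The cells $(-3,j)$ with $j\ge2$ are solid. Open $Q(-2,2)$, except that the module at $(0,2)$ rolls to $(2,2)$ and waits. Now $(-1,1)$ turns to $(0,2)$ and rolls to $(1,2)$. Then $(0,1)$ rolls down to $p$, and $(1,2)$ turns to $(0,1)$. The waiting module rolls back to $(0,2)$ and turns to $(-1,1)$. Close $Q(-2,2)$.

It remains to check safety. The lid loses at most a half-line, so it stays connected. A solid cell off the plane is joined to the lid by a solid column. A solid cell in the plane has a solid neighbor in direction $+z$. So all resting solid cells are connected.

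Every vacated cell $v$ has $f(v)\ge|v|$. Since $\eta\le3$, each of its neighbors off the plane is solid or lies directly below a solid cell. The only other occupied neighbors of vacated cells that may fail to be solid are $(1,-1)$ in Case 1 and $(-2,1)$ in Case 2. They are adjacent to the solid cells $(2,-1)$ and $(-2,2)$, which stay in place.
\end{proof}

\subsection{Tethers and repairs}

Let $K_1$ be much larger than $K_0$. A cell $p$ is \emph{exposed} for a slope $f$ if $f(v-p)\le L$ for all $v\in\Xi\cap B(p,K_1)$. Its \emph{dome} consists of the rooms contained in $B(p,K_1/2)$ on which $f(\,\cdot-p)\ge13L$. These rooms are free.

The \emph{tether} $\tau(p)\subset B(p,\rho)$ is a fixed path that starts at $p$, runs inside its room to the lowest corner, and follows the rails to the spout of the room ten levels up. This root belongs to the dome. A tether $\tau(p)$ is present only while $p$ or a neighbor of $p$ is reserved.

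\begin{lemma}[Repair]\label{lem:repair}
Consider two states with equally many modules, in which $p$ is exposed for $f$, the crew contains its dome, and all ties within distance $K_1$ of $p$ are tethers. If they differ only in the body and tethers within $B(p,2\rho)$ and in the loads of the dome, then they are $O(1)$ rounds apart. Repairs at mutual distance more than $3K_1$ can run simultaneously.
\end{lemma}
\begin{proof}
Put the origin at $p$. Within $B(0,K_1/2)$, the body, the tethers and their roots all satisfy $f\le150L<h-50$.

Call a dome room \emph{far} if it misses $B(0,20K_0)$. The far rooms are connected, and for large $K_1$ they outnumber the cells of $B(0,21K_0)$. Hence they can supply or absorb all the modules moved below.

Set the other dome loads to $a$. Dismantle the rooms meeting $B(0,11K_0)\cap\{f\ge h-50\}$. This can be done safely: all their neighbors are dome rooms, and the rest of the dome, which includes a thick floor below them, is connected. Choose $\Pi$ so that its corner column is the axis of a column of rooms. Extend an arm down to it and apply Lemma~\ref{lem:fill}. Finally, even out the far loads in a fixed way.

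Both states lead to the same configuration. All moves were safe, which gives the last claim.
\end{proof}

To \emph{peel} an exposed cell $p\in\Xi$ is the following repair. Delete $p$ from $\Xi$ and $X$. Add $\tau(p)$ if $p$ still has a reserved neighbor, and drop the tethers that are no longer allowed. Connectivity is preserved, since every new component of the body is adjacent to $p$.

Put $\delta=1/K_1$. We choose peeling orders by the following observation.
\begin{quote}
$(\ast)$ Let $g=f-\varphi$, where $\varphi$ is $\delta$-Lipschitz. If $g\le g(p)+1$ on $\Xi\cap B(p,K_1)$, then $p$ is exposed. The rooms straight above the root of $\tau(p)$ are free for as long as the reserved cells near them satisfy the same inequality.
\end{quote}

\subsection{Anchors}

A small crew must also hold on to the body where nothing is exposed.

\begin{lemma}\label{lem:anchor}
If a crew room is within bounded distance of the body, and no tie is nearby, then in $O(1)$ rounds we can build a tie of bounded size from that room to the body. We call it an \emph{anchor}.
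\end{lemma}
\begin{proof}
Take a Euclidean ball whose radius is a large constant depending only on $d$; we may assume that $L$ is much larger. Move its center from the spout along rails to the room of a body module, and then along $\Lambda$ toward that module. Stop when the ball first meets a body cell $q$. Build a wire along the path of the center.

Let $v$ be the dominant coordinate of the direction from $q$ to the center. Let $u$ be another coordinate, and orient both toward the center. In the $(u,v)$-plane through $q$, put $q=(0,-1)$. Near $q$ the ball is almost a half-space. So it contains the cells with $0\le u\le3$ and $0\le v\le50d$, and all cells within distance $10$ of $(0,50d)$. We can therefore continue the wire inside the ball so that it descends in column $0$ or $1$, with riders on its right.

Suppose that $(u,-1)$ is occupied for some $u\in\{1,2\}$. Descend to $(u-1,1)$. One rider leaps from $(u,1)$ to $(u,0)$, and a second stops at $(u,1)$. This completes the tie.

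Otherwise descend to $(1,0)$ and let the tip leap to $(1,-1)$. Retract the last part of the wire and use the first case. All cells used off the rails lie in rooms that are not free.
\end{proof}

Reversing these moves removes the anchor, provided that the body near it has not changed.

Suppose now that $\Xi$ is connected and lies within bounded distance of $X$, and that the diameter of $X$ exceeds a suitable constant. Let $\F$ be the infinite component of free rooms. Its \emph{shore} consists of its rooms that touch a room that is not free. The shore is connected by Lemma~\ref{lem:bdry}(b), and it surrounds $X$.

From any room of $\F$ within bounded distance of $X$, a bounded walk leads to the shore, and then along it to any prescribed bounded distance. So we can always build a new anchor far from both the old anchor and the place where we want to work, and then remove the old one. Hence a level crew of at least some constant size can \emph{walk}: it follows any path in $\F$ that stays within bounded distance of $X$, at $O(1)$ rounds per room. Its surplus rooms trail behind in $\F$.

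\begin{lemma}\label{lem:rebuild}
Let $X,X'\subseteq\Xi$ be connected, with $|X'|\le|X|$. Suppose that they agree outside a set $U$ that can be peeled inside a bounded window, each dome in turn being reachable from the crew through free rooms of the window. Then a walking crew of at least some constant size can change the body from $X$ to $X'$ in $O(1)$ rounds, and end inside $\F$.
\end{lemma}
\begin{proof}
Keep the anchor away from the window. List the rooms of $\F$ so that every prefix is connected and the present crew is a prefix, starting with a path from the anchor to the window.

Peel $U$. At each time, let the crew be level and consist of the window rooms needed so far, together with the shortest prefix that accommodates the remaining modules. Do the same starting from $X'$, with the same total number of modules. The two runs end in the same state. Reverse the second.
\end{proof}

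\section{Universal reconfiguration algorithm with $O(1)$ musketeers}\label{sec:alg}

\subsection{Algorithm overview}

Let the input $C$ have $n$ modules in a cube of side $D$. By attaching some musketeers to it as a strip, we may assume that $n$ and $D$ exceed any given constant. Unless another slope is named, $f=5x_1+3x_2$, the direction of $x_1$ is up, and $\bar x=(x_2,\dots,x_d)$.

A state is \emph{parked} in a cube $B_0$ of side $D_0$ if the following hold.
\begin{itemize}
\item The body is connected, lies in $B_0$, and contains the corner $o$ that maximizes all coordinates.
\item The only tie is $\tau(o)$.
\item The crew has loads in $[\beta,2\beta]$, lies no lower than the root, and is within distance $O(D)$ of it.
\end{itemize}
Let $m$ be the number of modules outside the body. \emph{Recruiting} reaches a parked state with $m$ at least a large multiple of $D_0$. \emph{Doubling} then repeatedly multiplies $m$ by a constant greater than $1$, until only the crew remains.

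\subsection{Recruiting}

\subsubsection{Sparse regions}

A \emph{clearing} is a ball of radius $K^{3/5}$ with no reserved cell.

\begin{lemma}\label{lem:sparse}
For every $A'$, the following hold for all large $K$. Let $\Xi$ be a subset of a connected set $\Xi_0$.
\begin{enumerate}
\item[(a)] Let $V$ be convex, of diameter at most $cK$, with at most $A'K$ cells of $\Xi_0$ within distance $K/10$ of it. Every ball of radius $K/100$ in $V$ contains a clearing. Any two clearings centered in $V$ are joined by a path of at most $cK$ free rooms.
\item[(b)] If $|\Xi_0\cap B(q,K)|\le A'K$, we can peel a subset of $B(q,K/2)$ containing $\Xi\cap B(q,K/8)$, with each dome reachable from the clearings in $B(q,K/2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The ball contains at least $K^{6/5}/c$ disjoint balls of radius $K^{3/5}$, so one of them is a clearing. Two clearings are joined by at least $K^{6/5}/c$ parallel segments at mutual distance at least $10L$. One of these has no reserved cell within distance $2L$. Both counts use $d\ge3$.

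(b) At most $2A'+1$ components of $\Xi_0\cap B(q,K)$ meet $B(q,K/2)$. Joining them gives a connected set $\Gamma$ of length at most $c(A'+1)K$. Put $\varepsilon=\delta/100$, and call a dyadic cube $Q$ \emph{flat} if $r_Q\le\varepsilon\ell_Q$.

Consider $N$ consecutive dyadic scales just below $K/100$, where $N$ depends only on $d,A',\varepsilon$. By Theorem~\ref{thm:tst}, if $N$ is large, some scale $r$ among them has fewer than $K/(100r)$ cubes that are not flat. So some shell $\{v:t<|v-q|\le t+r\}$ with $K/8\le t\le K/4$ meets only flat cubes of side $r$. Since $r\ge K/2^{N+8}$, we have $r\gg K^{3/5}$.

Let $p$ be a reserved cell in the shell. Then $\Xi\cap B(p,r)$ lies within Euclidean distance $2\varepsilon r$ of a line through $p$. Choose a slope $f_p$ that annihilates its direction. On this set, $|f_p(v-p)|\le14\varepsilon r$.

Peel the reserved cells of $B(p,r)$ on which $g(v)=f_p(v-p)-\delta|v-p|$ is nonnegative, in decreasing order of $g$. They include $p$ and lie in $B(p,r/4)$. By $(\ast)$, each is exposed in its turn, and free rooms lead from its dome in the up direction of $f_p$. At distance $r/2$ they reach a clearing. Repeat until the shell is empty.

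Now peel $\Xi\cap B(q,t)$ in decreasing order of $f$. The empty shell isolates these cells from the rest. So each is exposed in its turn, and free rooms lead up from its dome to a clearing in the shell. Part (a) connects all the clearings used.
\end{proof}

\subsubsection{Dense regions}

Partition space into \emph{blocks}, cubes of side $K$. We may designate one body module as \emph{pinned}.

\begin{lemma}[Thinning]\label{lem:thin}
Let $A$ be large, and let a block $J$ contain more than $AK$ modules of a connected set $X$. There are a box $B\supset J$ and a connected set $T$, both within the $3^d$ blocks touching $J$, with the following properties.
\begin{enumerate}
\item $T$ meets each of these blocks. It contains all modules in the outer layer of $B$, and the pinned module if that is in $B$.
\item $T$ has at most $AK$ cells in $J$, and in each block where $X$ has at most $3^dAK$.
\item $X'=(X\setminus B)\cup T$ is connected, and $|X'|\le|X|-AK/2$.
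\end{enumerate}
\end{lemma}
\begin{proof}
For $1\le t\le K$, let $B_t$ consist of the cells within distance $t$ of $J$. Let it contain $\mu_t$ modules, of which $\nu_t$ are in its outer layer. In each of the $3^d$ blocks, use Lemma~\ref{lem:steiner} to connect the required modules to the center. Then join the centers. The resulting set $T_t$ has at most $cK(1+\nu_t^{1-1/d})$ cells, and $(X\setminus B_t)\cup T_t$ is connected.

For at least half of the values of $t$, each block with at most $3^dAK$ modules has at most $2\cdot9^dA$ of them in the outer layer of $B_t$. For such $t$, the set $T_t$ has at most $cKA^{1-1/d}\le AK$ cells in each of these blocks, and at most $cK$ in $J$.

It suffices to find one such $t$ with $|T_t|\le\mu_t/2$. Put $u_t=\mu_t/K>A$. If $|T_t|>\mu_t/2$, then $\nu_t\ge u_t^{d/(d-1)}/c$. Since $u_t-u_{t-1}=\nu_t/K$, convexity gives
\[u_{t-1}^{-1/(d-1)}-u_t^{-1/(d-1)}\ge\frac1{cK}.\]
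This positive, nonincreasing sequence starts below $A^{-1/(d-1)}$. For large $A$, it cannot drop by that much $K/2$ times.
\end{proof}

A block is \emph{heavy} if it contains more than $AK$ modules of the input $C$. To \emph{treat} a heavy block is to thin it, if it still has more than $AK$ modules. No block is treated twice. A block is \emph{light} if it is not heavy or has been treated. From the time it is light, at most $3^dAK$ of its cells are ever occupied by the body. Thinning never empties a block.

The \emph{brick} with index $z\in\Z^d$ is the set
\[\{x:\ \lfloor f(x)/(100K)\rfloor=z_1,\ \ \lfloor\delta x_i/(200K)\rfloor=z_i\text{ for }i\ge2\}.\]
Its \emph{layer} is $z_1$. Its \emph{roof} consists of the $3^{d-1}$ bricks touching it in layer $z_1+1$. For bricks, paths and connectivity refer to touching. A brick is \emph{blocked} if a heavy block is within distance $K$ of it. To \emph{process} it is to treat all such blocks. A brick is \emph{open} if it is unblocked or processed.

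The order of processing will be fixed in advance. While we process bricks, $\Xi$ is the union of the present body and all bodies produced by later thinnings. This set is connected, only shrinks, and stays within distance $3K$ of the body. It has at most $3^dAK$ cells in each light block.

We choose $K$ so that Lemma~\ref{lem:sparse} applies, with $A'=cA$, to the $K/2$-neighborhood of every open brick. Then the clearings of touching open bricks are joined by free rooms. We say that the crew is \emph{at} a brick if it occupies the central room of one of its clearings. The crew can thus walk along open bricks near the body at $O(1)$ rounds per brick. It will always be at a brick joined to infinity by open bricks, and hence inside $\F$.

\begin{lemma}\label{lem:process}
If the roof of a blocked brick $Q$ is open and the crew is at a roof brick, then $Q$ can be processed in $O(1)$ rounds.
\end{lemma}
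\begin{proof}
All changes lie in the $3K$-neighborhood $Q^+$ of $Q$. First peel the whole roof by $O(1)$ applications of Lemma~\ref{lem:sparse}(b).

Let $z_1$ be the layer of $Q$, and let $g(x)=f(x)-\delta\,\mathrm{dist}(\bar x,\bar Q^+)$. Peel the reserved cells below the layer of the roof that satisfy $g\ge100Kz_1-24K$, in decreasing order of $g$. They are within horizontal distance $3K+124K/\delta$ of $Q$, so they lie well inside the region under the roof. By $(\ast)$, each is exposed in its turn and reachable from a clearing in the roof. Now all of $\Xi\cap Q^+$ has been peeled, and Lemma~\ref{lem:rebuild} applies.
\end{proof}

Every processed brick is within distance $3K$ of a thinned block. So processing $\sigma$ bricks gains at least $\sigma AK/c$ modules. Occupying a path of rooms through $\sigma$ open bricks takes at most $c\sigma K$ modules. We fix $A$ so large that
\begin{quote}
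$(\ast\ast)$ each processed brick pays for a path through $10\cdot9^d$ open bricks.
\end{quote}
The crew crosses a \emph{gap}, a run of open bricks that may be far from the body, by occupying such a path and anchoring at the far end.

Let $\Omega$ be either the set of all bricks, or the set of bricks above some layer together with some bricks of that layer. The cycle space of its touching graph is generated by triangles, since cycles can be pushed up out of the lowest layer. A \emph{cluster} is a component of the blocked bricks of $\Omega$.

\begin{lemma}\label{lem:cluster}
Suppose that the crew is at a brick touching an unprocessed cluster $Y$, and that this brick is joined to infinity by open bricks of $\Omega$. Then it can process $Y$ in $O(|Y|)$ rounds.
\end{lemma}
\begin{proof}
Run a depth-first search on $Y$ and its neighbors in $\Omega$, all of which are near the body. Enter an unblocked brick from any neighbor. Enter a brick of $Y$ from its roof, after processing it, if its whole roof is open. This takes $O(|Y|)$ rounds.

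At the end, every open brick of the search region that touches a visited brick is visited. Also, a brick of $Y$ has been processed if its roof is open and contains a visited brick. Indeed, it was tried from the last roof brick to be processed, or from any visited roof brick if none was blocked.

Suppose that part of $Y$ is unprocessed. Follow a path in the search region from the start to the first unprocessed brick, and let $Y'$ be its component among the unprocessed bricks of $Y$. The preceding brick is visited and lies on the exterior boundary of $Y'$. This boundary consists of open bricks of the search region, and it is connected by Lemma~\ref{lem:bdry}(a). So all of it is visited. It contains the roof of a highest brick of $Y'$, a contradiction.
\end{proof}

\subsubsection{The route}

\begin{lemma}\label{lem:recruit}
For every constant $\kappa$, we can place $O(1)$ musketeers in the exterior of $C$ and reach a parked state in $O(D)$ rounds. In this state $D_0=O(D)$ and $m\ge\kappa D_0$, and either $m\ge D$ or the body has bounded size.
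\end{lemma}
\begin{proof}
The musketeers start as an anchor and a level crew, at a brick chosen below. Let $\ell=O(D)$ be the number of layers from the lowest blocked or nonempty brick to a layer well above all such bricks. Let $N_0\ge2\ell$ be a large multiple of $D$, and let $N_1$ be a much larger multiple of $N_0$. Assume first that $n\ge4dN_1$.

\emph{The goal.} List the blocked bricks by decreasing layer. If some prefix contains a connected set of $N_0$ bricks, take the shortest such prefix. Let $\Omega$ consist of it and all layers above its last brick. The \emph{goal} is its cluster of size at least $N_0$.

Otherwise let $\Omega$ consist of all bricks. In a rooted spanning tree of $C$, choose a full subtree $P$ with between $N_1$ and $2dN_1$ modules, and pin its root. The goal is the cluster containing the brick of the pinned module. If that brick is unblocked, it is itself the goal, regarded as a cluster of size $0$. In both cases, every cluster has at most $3^dN_0$ bricks.

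\emph{The chain.} Go straight up from a highest brick of the goal. On meeting a cluster, jump to one of its highest bricks and continue up to the top layer. Number these clusters $Y_1,\dots,Y_s$ from the top, so that $Y_s$ is the goal. Let $\sigma_i$ be the size of $Y_i$ and $\gamma_i$ the length of the gap above it. The gaps occupy distinct layers, so $\sum_i\gamma_i\le\ell$.

Let $j$ be the least index such that $Y_j$ separates $Y_{j+1}$ from infinity in $\Omega$, or $j=s$ if there is none. By Lemma~\ref{lem:bdry}(a), we can go around each of $Y_1,\dots,Y_{j-1}$ on unblocked bricks. So the crew may start just above any of $Y_1,\dots,Y_j$. Moreover,
\[\gamma_{j+1}+\dots+\gamma_s\le\sigma_j,\]
because each brick of these gaps is enclosed by $Y_j$, which therefore meets its layer.

\emph{Case 1: $\sigma_1+\dots+\sigma_j\ge N_0$.} Let $i$ be the first index at which the sum reaches $N_0$. Choose $u\le i$ to maximize $\sum_{v\le u}(\sigma_v-\gamma_v)$. Then $\sum_{v=w}^u(\sigma_v-\gamma_v)\ge0$ for every $w\le u$. Start at $Y_u$ and process $Y_u,\dots,Y_1$ in turn. By $(\ast\ast)$, every gap is paid for when we reach it. We process between $N_0/2$ and $(3^d+1)N_0$ bricks.

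\emph{Case 2: the sum is smaller.} Start at $Y_j$ and process $Y_j,\dots,Y_s$ in turn; $Y_j$ pays for all the gaps. If $P$ is defined, continue along the bricks of an Euler tour of $P$, processing each cluster met. Stop as soon as the completed clusters contain $N_0$ bricks in total, and walk back along the part of the tour already made.

If we never stop, then $P$ is defined and we remove most of it, as follows. Initially the body is the union of two connected sets sharing the pinned module: $P$, and the \emph{core}, which is $C\setminus P$ plus that module. At each thinning, replace each of the two sets $S$ that meets $B$ by $(S\setminus B)\cup T$. They remain connected, share the pinned module, and cover the body. Their sizes change by $O(N_0)$ in total, and the final $P$ lies in open bricks.

Now put $\Xi=X$ and tour a spanning tree of $P$ from the pinned module. Delete each module outside the core when leaving it for the last time, using Lemmas~\ref{lem:sparse}(b) and~\ref{lem:rebuild}. The body stays connected and large. Altogether we gain at least $N_1-O(N_0)$ modules.

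\emph{Leaving.} In each case, the crew can now reach the top layer along the gaps, through processed clusters, and around unprocessed ones. This path has at most $2\cdot9^dN_0$ open bricks. The crew can occupy all of it, by $(\ast\ast)$ or by the choice of $N_1$. We have used $O(D)$ rounds and gained an arbitrarily large multiple of $D$ modules, and the body fits in a cube of side $D+O(1)$.

\emph{Small inputs.} If $n<4dN_1$, let $\Omega$ consist of all bricks. Start just above a highest brick that is blocked or nonempty. Every cluster contains a nonempty brick, so a tour of $C$ lets us process them all in $O(n)$ rounds. Then delete modules as above, in postorder, until only the constant number needed for walking remains. All bricks are open, so the crew can extend to a layer above the body. Here $D_0=O(1)$, and we supply enough musketeers to have $m\ge\kappa D_0$ after parking.

\emph{Parking.} Let $w$ be a body module maximizing $f$ and, subject to this, the sum of its coordinates. It is exposed. Having placed the anchor far from $w$, extend the crew above the body to the dome of $w$. Add $\tau(w)$ by a repair and remove the anchor.

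Choose a cube $B_0\supset X$, and consider a parked state with the same number of modules, whose body is $X$ plus a monotone path from $w$ to $o$. From that state, repairs remove the path cell by cell, starting at $o$ and carrying the tether along. This also ends with body $X$ and tether $\tau(w)$. The two level crews have $O(D)$ modules and the same root, so they are $O(D)$ rounds apart. Reversing the repairs completes the proof.
\end{proof}

\subsection{Doubling}

\subsubsection{Regrouping the crew}

\begin{lemma}\label{lem:regroup}
Two parked states with the same body and equally many modules are $O(D)$ rounds apart. So are two equally large crews with no body, with loads in $[\beta,2\beta]$, within distance $O(D)$ of a common point.
\end{lemma}
\begin{proof}
We take each crew to a canonical one. Use room coordinates, with the root at the origin. If there is no body, first translate the crew so that it contains the origin. Let all coordinates be at most $N=O(D)$ in absolute value.

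In a spanning tree rooted at the origin, let each room send its parent the total load of its subtree modulo $\alpha$. After this step, each room holds between $1$ and $2d+4$ \emph{packets} of $\alpha$ modules. A remainder stays at the origin.

In $d$ steps, spread each packet evenly over the $3^d$ rooms around its nominal position. Packets can now move one room per step, subject to two conditions. Their positions must be connected by jumps of length at most $2$, and their multiplicity per room must stay below a constant depending only on $d$. This constant determines our choice of $L$. A packet will always be at the origin, and in the parked case none will go below it.

Suppose that two placements differ in only one coordinate, and that a connected graph on the packets has edges of length at most $2$ in both. If this coordinate of a packet is to go from $s$ to $s'$, let it be $\mathrm{median}(s-t,s',s+t)$ at time $t$. Edges keep length at most $2$. The multiplicity is at most twice the initial one plus the final one. Call this a \emph{shift}.

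First replace each coordinate by its absolute value, using $d$ shifts. The multiplicity is now at most $\mu=2^d(2d+4)$. Number the packets of each room $0,1,\dots$, and regard this number as an extra coordinate.

Next compress along each real axis $i$ in turn. For $t=N,\dots,0$, in each line of $\Z^{d+1}$ parallel to that axis, stack the packets with $x_i\ge t$ at $t,t+1,\dots$. Each packet moves at most one room per step. The positions include the image of the old placement under $x_i\mapsto\min(x_i,t)$, and the stacks are attached to it, so they stay connected. Compression along one axis preserves compression along the others. We therefore end with a down-set.

Order its rooms recursively, visiting the slices of the last coordinate in the order $0,2,4,\dots,5,3,1$. Each such tour starts at the origin of its slice and ends within distance $1$ of it. So consecutive rooms are at distance at most $2$. Rank the packets accordingly.

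Let $\zeta(i)$ be the $i$th point of the boustrophedon path in $\{0,\dots,N\}^{d-1}\times\mathbb N$, whose first coordinate varies fastest. For $j=1,\dots,d$, shift coordinate $j$ of the packet of rank $i$ to $\zeta_j(i)$, as in monotone routing on meshes~\cite{Leighton}. Consecutive packets stay within distance $2$.

Packets sharing their original coordinates $j+1,\dots,d$ form an interval of at most $\mu(N+1)^j$ ranks. The map $(\zeta_1,\dots,\zeta_j)$ is injective on each aligned interval of $(N+1)^j$ ranks. So the multiplicity after each shift is at most $\mu+1$. The final placement depends only on $N$ and the number of packets.
\end{proof}

\subsubsection{Sweeping}

A \emph{pit} is a set $E=\{g\ge0\}$, where $g(x)=f(x)-\varphi(\bar x)$, the function $\varphi$ is $\delta$-Lipschitz, and $|g|\le cD_0$ on $B_0$.

\begin{lemma}\label{lem:sweep}
Let $X,X'\subseteq B_0$ be connected, contain $o$, and agree outside a pit $E$. Suppose that $(X\cup X')\cap E$ lies in a connected set of at most $M'$ cells of $B_0$, and that $m\ge c(M'+D_0)$. Then a parked state with body $X$ can be changed into one with body $X'$ in $O(D)$ rounds. If $X\subseteq E$, it can instead be changed into a crew with no body.
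\end{lemma}
\begin{proof}
Put $\Xi=X\cup X'$. Choose a connected set $\pi$ of vertical columns of rooms that covers the $K_1$-neighborhood of $(\Xi\cap E)\cup\{o\}$. Since $m=O(D^d)$, we can choose it with diameter $O(D)$ and with
\[m/D\le|\pi|\le c(M'+D_0)+m/D.\]

The total number of modules in each column will stay fixed. In a column of $\pi$, it is the number of cells of the original $\Xi$ in that column plus an \emph{allowance}. Each allowance is at least a large constant, and that of the column of $o$ is at least $c(|\pi|+D_0)$. The hypothesis on $m$ pays for this, as $D$ is large. Spreading the remaining modules evenly keeps all allowances $O(D)$.

Let $t$ decrease in unit steps from some $t_0=O(D)$ to $0$. At stage $t$, the reserved cells with $g\ge t$ have been peeled. In each column of $\pi$, the crew forms a stack whose bottom is the lowest room contained in $\{g\ge t+12L\}$. Its loads are $\beta$, except for a top load in $[\beta,2\beta)$. While $o$ is unpeeled, the stack in its column reaches at least as far down as the root of $\tau(o)$.

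All these rooms are free. Apart from $\tau(o)$, tethers stay within distance $c$ of the surface $g=t$, so each column has at most $c$ tether cells. The allowances therefore keep every stack at least $K_1$ rooms high, measured from the surface. It follows that the crew is connected and contains all roots. For large enough $t_0$, the first stage is a parked state, which we reach by Lemma~\ref{lem:regroup}.

To pass from $t$ to $t-1$, first lower each stack by at most one room. By $(\ast)$, all reserved cells with $t-1\le g<t$ are exposed, and their domes lie in the crew. Peel them in $O(1)$ groups, using congruence classes modulo $10K_1$. Each repair changes only $B(p,2\rho)$. For large $K_1$, we can balance it by changing the loads of dome rooms in the same columns by at most one each. Then $O(1)$ steps along the columns restore the stacks. So a stage takes $O(1)$ rounds.

Run the same procedure for $X'$. At $t=0$ the two runs have the same body, tethers and column totals, and hence the same state. Reverse the second run. If $X\subseteq E$, take $X'=X$ and stop after the first run.
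\end{proof}

\subsubsection{Finding a profitable pit}

\begin{lemma}\label{lem:cone}
Let $X\subseteq B_0$ be connected and contain $o$, and let $|X|>M\ge cD_0$. There are $E$ and $X'$ as in Lemma~\ref{lem:sweep}, with $M'\le cM$ and $|X'|\le|X|-M/4$.
\end{lemma}
\begin{proof}
The \emph{cone} of $p\in\mathbb R^d$ is $\{x:f(x-p)\ge\delta|\bar x-\bar p|\}$. Among the points whose cone contains more than $M$ modules, choose one maximizing $f$. It is within distance $cD_0$ of $B_0$. Make it the origin. The region
\[W_j=\{x:2^j\le f(x)<2^{j+1},\ \delta|\bar x|\le4f(x)\}\]
is covered by $c$ cones with apexes at $f=2^{j-1}$. So it contains at most $cM$ modules. Only indices with $2^j\le cD_0$ matter.

Choose $\theta\in[1/2,1]$ uniformly. For $j\ge6$, let $\nu_j$ count the modules of $W_j$ with $\bigl|f(x)-\theta\delta|\bar x|\bigr|\le20$. Each module is counted with probability at most $c/2^j$. By Jensen's inequality, some $\theta$ satisfies
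\begin{equation}\label{eq:cost}
\sum_j2^j\nu_j^{1-1/d}\le c\sum_j2^{j/d}M^{1-1/d}\le cD_0^{1/d}M^{1-1/d}.
\end{equation}

The region $f\ge\theta\delta|\bar x|$ has more than $M$ modules, of which at most $c$ have $f<256$. Let $j\ge8$ be the largest index such that at least $M/2$ of them have $f\ge2^j$. By averaging, choose $s\in[2^{j-1},2^j]$ such that at most $cM/2^j$ modules of $\bigcup_iW_i$ have $|f-s|\le20$. Put
\[g'=f-\max(s,\theta\delta|\bar x|),\qquad E'=\{g'\ge0\},\qquad E=\{g'\ge-20\}.\]
The set $E'$ is convex and contains between $M/2$ and $cM$ modules.

Let $Z$ be the set of modules with $|g'|\le20$. Apply Lemma~\ref{lem:steiner} to $Z$ in each $W_i$, and join consecutive nonempty groups. By~\eqref{eq:cost} and the choice of $s$, this connects $Z$, or any subset of it, with at most
\[c\bigl(D_0+D_0^{1/d}M^{1-1/d}\bigr)\le M/4\]
cells. The same bound allows us to include $o$.

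Let $T$ be such a connecting set for $(Z\cup\{o\})\cap E'$. It lies in $B_0$ and within distance $1$ of $E'$, hence in $E$. Every component of $X\setminus E'$ is adjacent to $Z\cap E'$. So $X'=(X\setminus E')\cup T$ is connected, contains $o$, and has at most $|X|-M/4$ modules.

Finally, either $X\subseteq E$ or every component of $X\cap E$ meets $Z$. Adding a connecting set for $Z$ to $(X\cap E)\cup T$ therefore gives a connected set of at most $cM$ cells.
\end{proof}

\subsection{Algorithm pseudocode}

Let $c_1$ be a large constant, and let $\kappa$ be much larger.

\begin{quote}
\textbf{Algorithm 1.}
\begin{enumerate}
\item Place the musketeers, recruit, and park (Lemma~\ref{lem:recruit}).
\item While $|X|>M:=m/c_1$, find a profitable pit and sweep it (Lemmas~\ref{lem:cone} and~\ref{lem:sweep}).
\item Sweep a pit containing all of $B_0$, leaving only the crew.
\item Regroup the crew into canonical form (Lemma~\ref{lem:regroup}).
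\end{enumerate}
\end{quote}

\begin{theorem}\label{thm:main}
For every $d\ge3$ there is a constant $k$ with the following property. Let $C$ and $C'$ be facet-connected configurations of $n$ modules in a common cube of side $D$. We can attach $k$ musketeers in the exterior of each so that one is transformed into the other in $O(D\log(2+n/D))$ rounds of leapfrog moves.
\end{theorem}
\begin{proof}
Since $m\ge\kappa D_0$ and $M=m/c_1$, the hypotheses of Lemmas~\ref{lem:cone} and~\ref{lem:sweep} hold in lines 2 and 3. Each iteration of line 2 takes $O(D)$ rounds and multiplies $m$ by at least $1+1/(4c_1)$. Initially $m\ge D$ or the body has bounded size, so there are $O(\log(2+n/D))$ iterations. The other lines take $O(D)$ rounds. The runs for $C$ and $C'$ end in the same configuration. Reverse the second.
\end{proof}

One round changes the extent of the robot along an axis by at most $2$. So $\Omega(D)$ rounds are necessary whenever the extents of $C$ and $C'$ along some axis differ by $\Omega(D)$.

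\begin{corollary}\label{cor:strip}
Suppose that the $O(1)$ musketeers must start and end as a vertical strip on a topmost module. Then $C$ can be transformed into a translate of $C'$ in $O(n)$ rounds and $O(n^2)$ moves. Both bounds are worst-case optimal.
\end{corollary}
\begin{proof}
Position the configuration so that the strip lies on a vertical rail. Regard a long bounded piece at its bottom as part of the body. The tip of this piece is exposed and far from all heavy blocks. By Lemma~\ref{lem:wire}, modules from the top of the strip can complete the tether of this tip and build a level crew.

Replace the tether by an anchor. Walk along the shore, which has $O(n)$ rooms, to the starting brick of Lemma~\ref{lem:recruit}. Then run Algorithm 1 with $D=O(n)$, and do the same for $C'$. This takes $O(n)$ rounds, each with $O(n)$ moves. Turning a strip into a perpendicular strip requires $\Omega(n)$ rounds and $\Omega(n^2)$ moves.
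\end{proof}

\section{Conclusion and open problems}

In three and more dimensions, a constant number of musketeers makes pivoting cubes universally reconfigurable in time nearly linear in the side of their bounding cube. The logarithmic factor comes only from the doubling phase. We do not know whether it can be removed, or whether the bound holds when the position of the musketeers is prescribed.

Our proof does not cover the plane, where a straight wire cannot be opened from the side. Leaps occur only in Lemmas~\ref{lem:fill} and~\ref{lem:anchor}; can they be avoided? Finally, the schedule is planned centrally and its constants are huge. A practical version would need far fewer musketeers and local control.

\end{document}
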